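# A Mayer–Vietoris Comparison of Algebraic and Real $K$-theory

Claude

*Autonomous unpublished manuscript*

Let $V$ be a smooth quasiprojective variety of dimension $d$ over $\mathbb R$. The group $G=\mathrm{Gal}(\mathbb C/\mathbb R)$ acts on the space $V(\mathbb C)$, and the complex points of an algebraic vector bundle on $V$ form a Real vector bundle [A]. This leads to comparison maps
$$\alpha_n\colon K_n(V;\mathbb Z/m)\to KR^{-n}(V(\mathbb C);\mathbb Z/m).$$
The main theorem of Karoubi and Weibel [KW, 4.8] says that $\alpha_n$ is an isomorphism when $m=2^\nu$ and $n\ge d$.

We give a short proof of their theorem. It yields the best possible range, $n\ge d-1$, at no extra cost (see 4.1 and 4.2). The proof is built on one square of rings, in which $k$ is the function field of $V$:
$$\begin{array}{ccc}
k[t^{\pm1}]&\longrightarrow&k[t^{\pm1/2^\infty}]\\
{\scriptstyle t\mapsto-1}\big\downarrow\quad&&\qquad\big\downarrow{\scriptstyle t^a\mapsto e^{\pi ia}}\\
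k&\longrightarrow&k\otimes_{\mathbb R}\mathbb C.
\end{array}$$
Topologically, and modulo 2, this square presents a circle as an interval with its ends identified. So it has a Mayer–Vietoris sequence in mod 2 $KR$-theory (see 3.2). It also has one in mod 2 algebraic $K$-theory, above degree $d$ (see 5.1). Together with the complex case, these facts force multiplication by $\{-1\}$ to be injective on the relative groups of $\alpha$ in high degrees. Since $\{-1\}$ is nilpotent, those groups are zero.

The deep results we quote are ones on which [KW] also rests: Voevodsky's theorem, the motivic tower, and Suslin's computation of $K_*(\mathbb C;\mathbb Z/2)$. They are stated in section 1. The complex case, which is quoted in [KW], is proved here in section 2.

Several proofs are already known. The original one combines Galois descent for varieties without real points, Karoubi's theorem $\mathbf{KR}\simeq\mathbf{KU}^{hG}$ [K], and a Real Riemann–Roch theorem applied to a conic. Friedlander and Walker [FW, 6.10] use semi-topological $K$-theory. Heller and Voineagu [HV] construct a map from the motivic spectral sequence to one based on Bredon cohomology. The sharp range is due to Rosenschon and Østvær [RØ]; see also [KSW, 3.1].

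The shortest earlier route known to us starts from Clausen and Mathew's proof [CM, 6.13] of the Rosenschon–Østvær theorem, which compares the $K$-theory of a field with its étale $K$-theory. One must then globalize, identify étale $K$-theory with $\mathbf{KU}(V(\mathbb C))^{hG}$ as in [DF], and apply [K]. The square lets us work with $\alpha$ itself, so étale $K$-theory and both identifications drop out. We take no homotopy fixed points of $K$-theory spectra, and every filtration we use is finite in each degree. In particular, real points need no separate treatment.

### Acknowledgements

The idea of concluding by the nilpotence of the Hopf map is not new: it is used in the proof of [CM, 6.13]. Section 2 is the standard argument with symbols and Bott elements; compare Suslin [S94], Kahn [Ka] and Pedrini–Weibel [PW]. The topological model for section 3 is Atiyah's exact sequence relating $KR$ and $KU$ [A, §3]. A related comparison of the motivic cone of $-1$ with $\mathrm{Spec}(\mathbb C)$ appears in Behrens–Shah [BS]. The contribution of this paper is the use of the square above in place of étale or Galois descent.

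## §1. The fiber of $\alpha$

We work with presheaves of spectra $E$ on smooth quasiprojective $\mathbb R$-schemes. We write $E_n(U)$ for $\pi_nE(U)$, and $E/m$ for the cofiber of multiplication by $m$. The homotopy groups of $E/2$ are killed by 4.

If a ring $R$ is a filtered colimit of smooth $\mathbb R$-algebras $R_\lambda$, we set $E(R)=\operatorname{hocolim}E(\operatorname{Spec}R_\lambda)$. This is functorial in $R$. For $K$-theory, motivic cohomology and étale cohomology it agrees with the usual definition.

Write $\mathbf{KR}(U)$ for the Real $K$-theory spectrum of $U(\mathbb C)$. Passage from algebraic to Real vector bundles respects pullbacks, exact sequences and tensor products. It therefore defines a map of presheaves of ring spectra $\alpha\colon\mathbf K\to\mathbf{KR}$, which induces the maps $\alpha_n$. If $U$ is a complex variety, then $U(\mathbb C)=U_{an}\times G$ and $\alpha$ is the usual map to $\mathbf{KU}(U_{an})$.

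Let $\mathbf F$ be the homotopy fiber of $\alpha$, and set $F=\mathbf F/2$. Then $F_*(U)$ is a $K_*(U)$-module, naturally in $U$, and there is an exact sequence
$$\cdots\to F_n(U)\to K_n(U;\mathbb Z/2)\xrightarrow{\alpha_n}KR^{-n}(U(\mathbb C);\mathbb Z/2)\to F_{n-1}(U)\to\cdots.$$
A unit $a$ has a class $\{a\}$ in $K_1$ and a Kummer class $(a)$ in $H^1_{et}(-,\mathbb Z/2)$. Let $t$ be the coordinate on $\mathbb G_m$.

**Lemma 1.1.** *If $E$ is $\mathbf K/2$, $\mathbf{KR}/2$ or $F$, then $(x,y)\mapsto x+\{t\}y$ is an isomorphism*
$$E_n(U)\oplus E_{n-1}(U)\cong E_n(U\times\mathbb G_m).$$

*Proof:* The map comes from a map of spectra which is natural in the $\mathbf K$-module $E$, so it is enough to treat $\mathbf K$ and $\mathbf{KR}$. For $\mathbf K$ this is Quillen's Fundamental Theorem [Q]. For $\mathbf{KR}$, note that $\mathbb C^\times$ retracts equivariantly onto the unit circle, whose suspension is the Real space $\mathbb{CP}^1$. By the clutching construction, $\alpha\{t\}$ is the Bott class up to sign. So the assertion is Atiyah's periodicity theorem [A, 2.3]. ∎

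We use three standard facts about cohomology.

**1.2.** (a) The formula of 1.1 holds for $H^*_{et}(-,\mathbb Z/2)$, with $(t)$ in place of $\{t\}$ and cohomological indexing.

(b) The complex $R\Gamma_{et}(U,\mathbb Z/2)$ is naturally equivalent to the mod 2 cochain complex of the Borel construction $U(\mathbb C)\times_GEG$ (Artin, Cox [C]). For a complex variety this is the cochain complex of $U_{an}$.

(c) If $k$ is a field and $p>q$, the motivic cohomology group $H^p(k,\mathbb Z/2(q))$ is zero [MVW, 3.6]. Hence so is
$$H^p(k[t^{\pm1}],\mathbb Z/2(q))\cong H^p(k,\mathbb Z/2(q))\oplus H^{p-1}(k,\mathbb Z/2(q-1)).$$

Here are the three deep inputs. All fields are assumed to contain $\mathbb R$.

**Theorem 1.3** (Voevodsky [V]; see [SV, 7.4]). *For smooth $U$ and $q\ge0$, the natural multiplicative map $R\Gamma(U,\mathbb Z/2(q))\to R\Gamma_{et}(U,\mathbb Z/2)$ is an isomorphism on $H^p$ for $p\le q$. For a field $k$, the group $H^p_{et}(k,\mathbb Z/2)$ is spanned by the products $(a_1)\cdots(a_p)$.*

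**Theorem 1.4** ([FS], [L]; for (a) see also [HV, §2.1]).

(a) *There is a tower of presheaves $\cdots\to T_1\to T_0\simeq\mathbf K$ such that $\pi_nT_q(U)=0$ for $n<q-\dim U$, and $T_q/T_{q+1}$ is the Eilenberg–Mac Lane presheaf of $R\Gamma(-,\mathbb Z(q))[2q]$.*

(b) *For fields there is a natural convergent spectral sequence*
$$H^p(k,\mathbb Z/2(q))\Rightarrow K_{2q-p}(k;\mathbb Z/2).$$
*It is a module over the integral spectral sequence, in which $\{a\}$ has leading term $a\in H^1(k,\mathbb Z(1))=k^\times$.*

**Theorem 1.5** (Suslin [S84]). *The map $\alpha\colon K_n(\mathbb C;\mathbb Z/2)\to\pi_n(\mathbf{KU}/2)$ is an isomorphism for $n\ge0$.*

We end this section with the reduction to function fields.

**Lemma 1.6.** *Let $V$ be smooth and connected, with function field $k$. If $F_n(k)=0$ for all $n\ge N$, then $F_n(V)=0$ for all $n\ge N$.*

*Proof:* A presheaf $E$ satisfies *étale excision* if, whenever $f\colon U'\to U$ is étale and an isomorphism over a closed subscheme $Z$, the map $f^*$ identifies the fibers of $E(U)\to E(U-Z)$ and $E(U')\to E(U'-f^{-1}Z)$. The presheaf $\mathbf K$ has this property, by localization and dévissage [Q]. So does $\mathbf{KR}$, because $f$ maps an invariant neighborhood of $(f^{-1}Z)(\mathbb C)$ homeomorphically onto an invariant neighborhood of $Z(\mathbb C)$; see also [DI, §5]. Both presheaves are $\mathbb A^1$-invariant. Hence $F$ has both properties.

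For any presheaf $E$ with these two properties, the Bloch–Ogus–Gabber theorem [CHK, §5] says that $E_n(\mathcal O_{V,v})\to E_n(k)$ is injective for every $v\in V$. So the Zariski sheaves $\mathcal F_n$ associated to $F_n$ vanish on $V$ for $n\ge N$. Now apply the Brown–Gersten spectral sequence $H^p_{zar}(V,\mathcal F_{n+p})\Rightarrow F_n(V)$ of [BG]. ∎

## §2. Complex function fields

Over $\mathbb C$, both theories are generated by symbols and Bott elements, so they can be compared by inspection.

**Proposition 2.1.** *If $L$ is the function field of a complex variety of dimension $d$, then $F_n(L)=0$ for $n\ge d-2$.*

*Proof:* Set $H^p=H^p_{et}(L,\mathbb Z/2)$. It vanishes unless $0\le p\le d$. We compare two spectral sequences:
$$H^p(L,\mathbb Z/2(q))\Rightarrow K_{2q-p}(L;\mathbb Z/2),\qquad
H^p\otimes\pi_{2q}(\mathbf{KU}/2)\Rightarrow\pi_{2q-p}(\mathbf{KR}/2)(L).$$
The first is 1.4(b). The second is the colimit of the Atiyah–Hirzebruch spectral sequences of the spaces $U_{an}$, where $U$ runs over smooth affine models of $L$; here we use 1.2(b). The $(p,q)$ term of the second is $H^p$ for every $q\in\mathbb Z$. By 1.3 and 1.2(c), the $(p,q)$ term of the first is $H^p$ if $q\ge p$, and zero otherwise. Both abutments have finite decreasing filtrations indexed by $p$.

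For $j\in\mathbb Z$, let $b_j$ generate $\pi_{2j}(\mathbf{KU}/2)=\mathbb Z/2$. For $j\ge0$, theorem 1.5 gives an element $\beta_j\in K_{2j}(\mathbb C;\mathbb Z/2)$ with $\alpha(\beta_j)=b_j$. Both elements have leading term $1\in H^0$, as one sees from the case $L=\mathbb C$.

For $a\in L^\times$, the class $\alpha\{a\}$ has filtration at least 1, and its leading term reduces to $(a)$ modulo 2. Indeed, by naturality it suffices to check this for $t$. Now $\alpha\{t\}$ generates $KU^{-1}(\mathbb C^\times)\cong H^1(\mathbb C^\times,\mathbb Z)$, and $(t)$ generates $H^1(\mathbb C^\times,\mathbb Z/2)$.

By multiplicativity, the elements
$$\{a_1\}\cdots\{a_p\}\,\beta_{q-p}\quad(q\ge p),\qquad\qquad
\alpha\{a_1\}\cdots\alpha\{a_p\}\,b_{q-p}\quad(q\in\mathbb Z)$$
have leading term $(a_1)\cdots(a_p)$, in position $(p,q)$ of their respective spectral sequences. These leading terms span $H^p$ by 1.3. Hence both spectral sequences degenerate, and the $p$th step of each filtration is generated by the displayed elements involving at least $p$ units.

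The map $\alpha$ sends each element on the left to the corresponding one on the right. So it preserves the filtrations. On graded pieces it is the identity of $H^p$ if $q\ge p$, and it is $0\to H^p$ if $q<p$. If $q<p\le d$ then $2q-p\le d-2$. Therefore $\alpha_n$ is injective for all $n$, and surjective for $n\ge d-1$. ∎

## §3. A Mayer–Vietoris square

Fix the function field $k$ of a smooth connected real variety of dimension $d$. Set
$$A=k[t^{\pm1}],\qquad B=\bigcup_{N=2^r}k[t^{\pm1/N}],\qquad \ell=k\otimes_{\mathbb R}\mathbb C.$$
The ring $\ell$ is a product of one or two complex function fields of dimension $d$. Map $A\to k$ by $t\mapsto-1$, and $B\to\ell$ by $t^{1/N}\mapsto1\otimes e^{\pi i/N}$. Every presheaf $E$ then gives a commutative square
$$\begin{array}{ccc}
E(A)&\longrightarrow&E(B)\\
\big\downarrow&&\big\downarrow\\
E(k)&\longrightarrow&E(\ell).
\end{array}$$
Let $P(E)$ be the homotopy pushout of $E(k)\leftarrow E(A)\to E(B)$. Thus there is an exact sequence
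$$\cdots\to\pi_{n+1}P(E)\to E_n(A)\to E_n(k)\oplus E_n(B)\to\pi_nP(E)\to\cdots.\tag{3.1}$$
Let $D(E)$ be the cofiber of $P(E)\to E(\ell)$. It measures the failure of Mayer–Vietoris for the square. The functor $D$ preserves cofibration sequences.

Write $\mathbf H$ for the Eilenberg–Mac Lane presheaf of $R\Gamma_{et}(-,\mathbb Z/2)$.

**Proposition 3.2.** *The spectra $D(\mathbf{KR}/2)$ and $D(\mathbf H)$ are contractible.*

*Proof:* Both presheaves have the form $U\mapsto h(U(\mathbb C))$, where $h$ is a homotopy invariant functor on $G$-spaces taking homotopy pushouts to homotopy pullbacks of spectra. For $\mathbf H$ this is 1.2(b).

Let $G$ act on $I=[-1,1]$ by $s\mapsto-s$. Identify $\partial I$ with the two complex points of the real scheme $\mathrm{Spec}(\mathbb C)$. Consider the squares of $G$-spaces
$$\begin{array}{ccc}
\partial I&\longrightarrow&I\\
\big\downarrow&&\quad\big\downarrow{\scriptstyle e^{\pi is}}\\
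\mathrm{point}&\xrightarrow{\ -1\ }&\mathbb C^\times
\end{array}
\qquad\qquad
\begin{array}{ccc}
\partial I&\xrightarrow{e^{\pi is/N}}&\mathbb C^\times\\
\big\downarrow&&\quad\big\downarrow{\scriptstyle z^N}\\
\mathrm{point}&\xrightarrow{\ -1\ }&\mathbb C^\times.
\end{array}$$
The square defining $D$ is obtained from the right-hand one as follows: multiply by $X=U(\mathbb C)$, apply $h$, and take the colimit over $N=2^r$ and over smooth affine models $U$ of $k$.

The left-hand square is a homotopy pushout, since $I/\partial I$ is the unit circle. It remains one after multiplying by $X$. It maps to the right-hand square by $s\mapsto e^{\pi is/N}$ on $I$ and by the identity on the other three corners, compatibly as $N$ varies. So it suffices to prove that
$$\operatorname{hocolim}_Nh(X\times\mathbb C^\times)\to h(X\times I)$$
is an equivalence, where the colimit is taken along the squaring map of $\mathbb C^\times$.

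Both sides receive compatible maps from $h(X)$. The map to the target is an equivalence, because $I$ is equivariantly contractible. For the source, 1.1 and 1.2(a) show that $\pi_*h(X\times\mathbb C^\times)$ is the direct sum of $\pi_*h(X)$ and its product with the class of $t$. The substitution $t\mapsto t^4$ multiplies the second summand by 4, and so kills it. Hence the map to the source is also an equivalence. ∎

## §4. The main theorem

The algebraic counterpart of 3.2 is theorem 5.1, which says that $\pi_nD(\mathbf K/2)=0$ for $n>d$. Its proof is independent of this section, so we first draw the conclusion.

**Main Theorem 4.1.** *Let $V$ be a smooth quasiprojective variety of dimension $d$ over $\mathbb R$, and let $m=2^\nu$. Then*
$$\alpha_n\colon K_n(V;\mathbb Z/m)\to KR^{-n}(V(\mathbb C);\mathbb Z/m)$$
*is an isomorphism for $n\ge d-1$ and an injection for $n=d-2$.*

*Proof:* We must show that $\pi_n(\mathbf F/m)(V)=0$ for $n\ge d-2$. The cofibration sequences $\mathbf F/2^{\nu-1}\to\mathbf F/2^\nu\to\mathbf F/2$ reduce this to the case $m=2$. We may assume that $V$ is connected. By 1.6, it then suffices to show that $F_n(k)=0$ for $n\ge d-2$, where $k=\mathbb R(V)$.

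By 3.2 we have $D(F)\simeq D(\mathbf K/2)$. This gives exact sequences
$$\pi_{j+1}D(\mathbf K/2)\to\pi_jP(F)\to F_j(\ell).$$
For $j\ge d$ the outer groups vanish, by 5.1 and 2.1, so $\pi_jP(F)=0$. Fix $n\ge d-2$. Taking $j=n+2$, we see from (3.1) that
$$F_{n+1}(A)\to F_{n+1}(k)\oplus F_{n+1}(B)$$
is injective. Multiplication by $\{t\}$ is an injection $F_n(k)\to F_{n+1}(A)$, by 1.1. The composite of these two injections is
$$x\longmapsto\bigl(\{-1\}x,\ 4\{t^{1/4}\}x\bigr)=\bigl(\{-1\}x,\ 0\bigr).$$
Thus multiplication by $\{-1\}$ is an injection $F_n(k)\to F_{n+1}(k)$ for every $n\ge d-2$.

On the other hand, $\{-1\}\in K_1(\mathbb Z)$ is the image of the Hopf element $\eta\in\pi_1^s$ under the ring map $\pi_*^s\to K_*(\mathbb Z)$. Since $\pi_4^s=0$, we have $\{-1\}^4=0$. So the zero map $F_n(k)\to F_{n+4}(k)$ is injective, and $F_n(k)=0$. ∎

*Remark 4.1.1.* For $V=\mathrm{Spec}(\mathbb R)$ we recover Suslin's computation of $K_*(\mathbb R;\mathbb Z/2^\nu)$, which was not used in the proof. For curves we obtain isomorphisms for all $n\ge0$, which is the 2-primary case of [KW, 4.12].

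**Example 4.2.** The range cannot be improved. Let $V$ be the complex torus of dimension $d$, regarded as a real variety. By 1.1, the map $\alpha_{d-2}$ for $m=2$ has the direct summand
$$0=K_{-2}(\mathbb C;\mathbb Z/2)\to\pi_{-2}(\mathbf{KU}/2)=\mathbb Z/2,$$
so it is not onto.

## §5. The square in algebraic $K$-theory

We keep the notation of section 3. On our four rings, motivic cohomology is a truncation of étale cohomology, and truncating a Mayer–Vietoris sequence can spoil exactness only at its last term.

**Theorem 5.1.** *We have $\pi_nD(\mathbf K/2)=0$ for all $n>d$.*

*Proof:* For $q\ge0$, let $M_q=(T_q/T_{q+1})/2$ be the $q$th layer of the tower 1.4(a), taken modulo 2. Thus $\pi_nM_q=H^{2q-n}(-,\mathbb Z/2(q))$, and there is a natural map $M_q\to\Sigma^{2q}\mathbf H$. Let $R$ be any of the rings $k$, $\ell$, $A$, $B$. By 1.3 and 1.2(c), and passage to the colimit for $B$, we have
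$$\pi_nM_q(R)\cong\pi_n\Sigma^{2q}\mathbf H(R)\quad(n\ge q),\qquad\qquad\pi_nM_q(R)=0\quad(n<q).$$

Compare the sequences (3.1) for $M_q$ and $\Sigma^{2q}\mathbf H$. The group $\pi_nP(M_q)$ is zero for $n<q$. By the five lemma, its map to $\pi_nP(\Sigma^{2q}\mathbf H)$ is injective for $n=q$ and bijective for $n>q$. For $n\ge q$, proposition 3.2 identifies the target with $\pi_n\Sigma^{2q}\mathbf H(\ell)\cong\pi_nM_q(\ell)$. Hence
$$\pi_nP(M_q)\to\pi_nM_q(\ell)$$
is injective for all $n$, and bijective for $n\ne q$.

It follows that $\pi_nD(M_q)=0$ for $n\ne q$, and that $\pi_qD(M_q)$ is a quotient of $H^q_{et}(\ell,\mathbb Z/2)$. This last group is zero for $q>d$. So if $n>d$, then $\pi_nD(M_q)=0$ for every $q$.

Fix $n>d$. By what we have just shown, each map $\pi_nD(T_{q+1}/2)\to\pi_nD(T_q/2)$ is onto. Our four rings are filtered colimits of smooth algebras of dimension at most $d+1$, so 1.4(a) gives $\pi_nD(T_q/2)=0$ for $q>n+d+1$. Descending to $q=0$, we get $\pi_nD(\mathbf K/2)=0$. ∎
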